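\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{cite}
\usepackage{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\np}[2]{\langle #1,\allowbreak #2\rangle}
\newcommand{\swap}[2]{(#1\,#2)}
\newcommand{\act}{\bullet}
\newcommand{\fr}{\mathbin{\#}}
\newcommand{\code}[1]{\llbracket #1\rrbracket}
\newcommand{\vars}{\mathrm{Vars}}
\newcommand{\atoms}{\mathrm{Atoms}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\rulehead}[2]{\par\medskip\noindent\textsf{#1:} \textbf{#2}\par\nopagebreak}

\title{A Short Proof that Nominal Anti-Unification over Finitely Many Atoms Is Unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Nominal Anti-Unification}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baumgartner, Kutsia, Levy, and Villaret showed that two nominal
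terms-in-context have a least general generalization when only
finitely many atoms may be used, that it is unique up to variable
renaming and $\alpha$-equivalence, and that it can be computed in time
$O(n^5)$. We give a short, self-contained proof of this theorem. It
rests on a cancellation property: the two substitutions recorded by
their algorithm, taken together, are injective modulo
$\alpha$-equivalence. One structural induction, used twice, yields
first this property and then completeness. Equivariance reduces to
equality of normal forms, which also lowers the running time to
$O(n^2)$, the worst-case size of the output.
\end{abstract}

\section{Introduction}

Nominal terms~\cite{GP02,UPG04} extend first-order syntax with
binders. They have two kinds of names: atoms, which binders capture,
and variables, which substitutions replace. A term comes with a
freshness context, which lists atoms that the instances of each
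variable must avoid. The two together form a \emph{term-in-context}.

Anti-unification asks for a least general generalization (lgg) of two
expressions, that is, a most specific expression of which both are
instances. For first-order terms it was solved by
Plotkin~\cite{Plotkin70} and Reynolds~\cite{Reynolds70};
see~\cite{CK23} for later developments. The nominal case is due to
Baumgartner, Kutsia, Levy, and Villaret~\cite{BKLV15}; see
also~\cite{Baumgartner15}. They observed that an lgg need not exist,
since one can keep adding freshness constraints on new atoms. Their
main theorem says that this is the only obstacle. If generalizations
must take their atoms from a finite set $A$, then an lgg exists, is
unique, and is computed by a rule-based algorithm $\frN$ in time
$O(n^5)$ and space $O(n^4)$. Subsequent work has changed the language,
admitting atom-variables~\cite{SN22}, equational theories~\cite{NSBK25},
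or permissive terms~\cite{Baumgartner24}. We stay with the original
setting.

The proof in~\cite{BKLV15} reasons about derivations. Soundness is an
induction on their length, with a second induction inside the merging
case. Completeness builds a derivation for each given generalization,
following positions and renamings of bound atoms. Uniqueness is shown
by permuting rule applications. Merging calls a second rule system,
which decides whether two terms agree up to a permutation of atoms
(\emph{equivariance}) and has its own soundness and completeness
proofs. Induction along derivations needs much bookkeeping even for
first-order terms, as a recent formalization shows~\cite{ALLKM26}.

Our proof looks only at the final state. That state provides a term
$r$ and two substitutions $\sigma_1,\sigma_2$ that send $r$ to the two
inputs. We show that $v\mapsto(v\sigma_1,v\sigma_2)$ is injective
modulo $\alpha$-equivalence and reflects freshness. Now let $u$ be any
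other generalization, with substitutions $\varphi_1,\varphi_2$. Send
each variable $Z$ of $u$ to the preimage of
$(Z\varphi_1,Z\varphi_2)$; this turns $u$ into $r$. Injectivity and
this last step are two instances of the same induction
(Lemma~\ref{lem:lift}). Since the argument applies to every final
state, derivations never have to be compared or rearranged. The second
rule system is replaced by a comparison of normal forms, and the time
and space bounds drop to $O(n^2)$.

The algorithm $\frN$ is that of~\cite{BKLV15}, but we use none of the
lemmas proved there. The model for our argument is the first-order
construction of Huet~\cite{Huet76}, presented in~\cite{LMM88}, which
names disagreeing pairs of terms injectively by variables. Here one
variable names a whole orbit of pairs under the permutations of $A$.
Our encoding of terms combines the translation of Levy and
Villaret~\cite{LV12} with nameless binders~\cite{deBruijn72}, numbered
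in the spirit of~\cite{SP10}. The idea of merging stored pairs through
a normal form comes from the linear-time algorithm for higher-order
patterns~\cite{BKLV17}.

\section{Nominal Terms}
\label{sect:terms}

Sorts are atom sorts $\nu$, data sorts, and abstraction sorts
$\langle\nu\rangle\tau$, where $\tau$ is any sort. Each atom sort has
infinitely many atoms $a,b,c,\ldots$, and function symbols return data
sorts. As the rules and examples of~\cite{BKLV15} require, there are
variables $X,Y,Z,\ldots$ of every sort. A \emph{permutation}
$\pi,\rho$ is a finite product of swappings $\swap{a}{b}$ of equally
sorted atoms, with $\swap{a}{a}$ the identity. Well-sorted
\emph{terms} are formed by
\[ t ::= a \mid f(t_1,\ldots,t_m) \mid a.t \mid \pi\cdot X . \]
The last two forms are \emph{abstractions} and \emph{suspensions}, and
$X$ abbreviates a suspension with the empty product. The term
$\pi\act t$ is obtained by applying $\pi$ to the atoms and binders of
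$t$, with $\pi\act(\rho\cdot X)=\pi\rho\cdot X$. Substitutions preserve
sorts, may capture atoms, and satisfy
$(\pi\cdot X)\vartheta=\pi\act(X\vartheta)$. Hence
$(\pi\act t)\vartheta=\pi\act(t\vartheta)$. We assume that every sort
contains a ground (variable-free) term, and remove this assumption in
Remark~\ref{rem:empty}.

A \emph{freshness context} $\nabla$ is a finite set of constraints
$a\fr X$. Freshness $\nabla\vdash a\fr t$ and $\alpha$-equivalence
$\nabla\vdash t\approx s$ are defined by the following clauses~\cite{UPG04},
in which $\nabla\vdash{}$ is omitted:
\[
\begin{array}{r@{\quad}c@{\quad}l}
a\fr b & \text{iff} & a\neq b,\\
a\fr f(t_1,\ldots,t_m) & \text{iff} & a\fr t_j \text{ for all } j,\\
a\fr b.t & \text{iff} & a=b \text{ or } a\fr t,\\
a\fr \pi\cdot X & \text{iff} & (\pi^{-1}(a)\fr X)\in\nabla,\\[1mm]
a\approx b & \text{iff} & a=b,\\
f(t_1,\ldots,t_m)\approx f(s_1,\ldots,s_m) & \text{iff} & t_j\approx s_j \text{ for all } j,\\
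a.t\approx b.s & \text{iff} & a\fr b.s \text{ and } t\approx\swap{a}{b}\act s,\\
\pi\cdot X\approx\rho\cdot X & \text{iff} & (a\fr X)\in\nabla \text{ whenever } \pi(a)\neq\rho(a).
\end{array}
\]
No other terms, and no terms of different sorts, are related by
$\approx$. The clause for $a.t\approx b.s$ combines the two usual rules
for $a=b$ and $a\neq b$.

We write $\vars(\cdot)$ and $\atoms(\cdot)$ for the variables and the
atoms that appear in an expression. An expression is \emph{$B$-based}
if all its atoms lie in $B$.

The facts we need about $\approx$ can be read off a first-order
encoding. Fix $\nabla$ and a finite, linearly ordered set $B$ of atoms.
The \emph{code} of a $B$-based term is the tree given by
\[
\begin{array}{r@{\;}l@{\qquad}r@{\;}l}
\code{a}&=a, & \code{f(t_1,\ldots,t_m)}&=f(\code{t_1},\ldots,\code{t_m}),\\[1mm]
\code{a.t}&=\lambda_\nu(\code{t}[a:=h]), & \code{\pi\cdot X}&=X(\pi(b_1),\ldots,\pi(b_k)).
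\end{array}
\]
Here $b_1<\cdots<b_k$ are the atoms $b\in B$ with
$(b\fr X)\notin\nabla$, the sort of $a$ is $\nu$, and $h$ is the number
of abstractions in $t$. The operation $[a:=h]$ replaces every leaf $a$
by the number $h$. All numbers already in $\code{t}$ are smaller than
$h$. Permutations act on codes by renaming the atom leaves.

\begin{lemma}
\label{lem:code}
For $B$-based $t$, $s$, $\pi$ and for $a\in B$:
\begin{enumerate}
\item[(a)] $\code{\pi\act t}=\pi\code{t}$;
\item[(b)] $\nabla\vdash a\fr t$ iff $a$ does not occur in $\code{t}$;
\item[(c)] $\nabla\vdash t\approx s$ iff $\code{t}=\code{s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on $t$, and (a) and (b) are immediate from
the definitions. In (c), only suspensions and abstractions need
comment. For two suspensions, both sides say that the variables
coincide and the permutations agree on $b_1,\ldots,b_k$, since they
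agree outside $B$ anyway.

Let $t=a.t'$ and $s=b.s'$. Both sides fail unless $a,b$ have the same
sort and $t',s'$ have the same number $h$ of abstractions. In that case
put $E=\code{s'}[b:=h]$. As $h$ does not occur in $\code{t'}$, we have
$\code{t'}[a:=h]=E$ iff $a$ does not occur in $E$ and
$\code{t'}=E[h:=a]$. When $a$ does not occur in $E$, we have
$E[h:=a]=\swap{a}{b}\code{s'}$. By (a), (b), and induction, the two
conditions therefore amount to $\nabla\vdash a\fr s$ and
$\nabla\vdash t'\approx\swap{a}{b}\act s'$.
\end{proof}

Taking $B$ large enough, we recover the standard facts, which we use
without comment. In any context, $\approx$ is a congruence,
$\alpha$-equivalent terms have the same fresh atoms, and permutations
act on $\approx$-classes and preserve $\fr$. We also obtain the
property known as \emph{strong support}~\cite{Tzevelekos09}:
\begin{equation}
\label{eq:strong}
\nabla\vdash\pi\act t\approx t \quad\text{iff}\quad
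\nabla\vdash a\fr t \text{ for every atom $a$ moved by $\pi$.}
\end{equation}

\begin{definition}
\label{def:order}
A \emph{term-in-context} is a pair $\np{\Delta}{u}$ of a freshness
context and a term. We write $\np{\Delta}{u}\preceq\np{\Gamma}{r}$ if
there is a substitution $\vartheta$ with
\[ \Gamma\vdash u\vartheta\approx r \qquad\text{and}\qquad
   \Gamma\vdash a\fr Z\vartheta \ \text{ for all } (a\fr Z)\in\Delta . \]
We write $\simeq$ when $\preceq$ holds in both directions, and $\prec$
when it holds only in the direction shown. A \emph{generalization} of
two terms-in-context is a common $\preceq$-lower bound. An
\emph{$A$-based lgg} is an $A$-based generalization that is not
$\prec$ any other $A$-based generalization.
\end{definition}

In~\cite{BKLV15} the second condition is written
$\Delta\vartheta\subseteq\Gamma$, where $\Delta\vartheta$ is the least
context, required to exist, in which all the $a\fr Z\vartheta$ hold.
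This is the same condition. Under it, $\vartheta$ carries every
judgement valid in $\Delta$ to one valid in $\Gamma$. This follows by
induction along the clauses, using~\eqref{eq:strong} for suspensions.
In particular, $\preceq$ is transitive.

We can now state the result. Its existence and uniqueness assertions
are the main theorem of~\cite{BKLV15}, and its bounds imply the ones
given there.

\begin{theorem}
\label{thm:main}
Let $A$ be a finite set of atoms, $\nabla$ an $A$-based freshness
context, and $t,s$ two $A$-based terms of the same sort. Let $n$ be the
total size of $A,\nabla,t,s$.
\begin{enumerate}
\item There is an $A$-based generalization $\np{\Gamma}{r}$ of
  $\np{\nabla}{t}$ and $\np{\nabla}{s}$ such that
  $\np{\Delta}{u}\preceq\np{\Gamma}{r}$ for every $A$-based
  generalization $\np{\Delta}{u}$. Every maximal derivation of $\frN$
  produces one.
\item It is an $A$-based lgg, unique modulo $\simeq$, and indeed modulo
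  variable renaming and $\alpha$-equivalence.
\item It can be computed in time and space $O(n^2)$.
\end{enumerate}
\end{theorem}

From now on $A,\nabla,t,s$ are fixed, and ``generalization'' refers to
$\np{\nabla}{t}$ and $\np{\nabla}{s}$.

\section{Nominal Anti-Unification Algorithm}
\label{sect:alg}

It is convenient to treat the two sides of the problem together. A
\emph{pair} $p=(t_1,t_2)$ consists of two terms of the same sort.
Permutations and term constructors apply to both components, so that
$c.p=(c.t_1,c.t_2)$, for example. Judgements about pairs are made
componentwise and always in the context $\nabla$, which we omit. Thus
$a\fr p$ means $\nabla\vdash a\fr t_1$ and $\nabla\vdash a\fr t_2$.

For a term $u$ and a pair of substitutions
$\varphi=(\varphi_1,\varphi_2)$, put $u\varphi=(u\varphi_1,u\varphi_2)$.
Then $\np{\Delta}{u}$ is a generalization iff some $\varphi$ satisfies
\begin{equation}
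\label{eq:gen}
u\varphi\approx(t,s) \qquad\text{and}\qquad
a\fr Z\varphi \ \text{ for all } (a\fr Z)\in\Delta .
\end{equation}
Below, $\hd$ stands for a function symbol or for an atom, the latter
taking no arguments.

\begin{definition}
A pair is a \emph{clash} if it is not $\alpha$-equivalent to any pair
of the form $\hd(p_1,\ldots,p_m)$, or of the form $c.p$ with $c\in A$.

A \emph{store} $S$ is a finite set of entries $X:p_X$, where the
\emph{labels} $X$ are distinct variables not occurring in $t,s,\nabla$,
and $p_X$ is an $A$-based pair of the sort of $X$. It determines a pair
of substitutions $\sigma_S$, by $X\sigma_S=p_X$, and a context
\[ \Gamma_S=\{a\fr X \mid X \text{ a label of } S,\ a\in A,\ a\fr p_X\}. \]
An \emph{$S$-term} is an $A$-based term whose variables are labels of
$S$. The store is \emph{reduced} if every $p_X$ is a clash, and
$\pi\act p_X\approx p_Y$ with $A$-based $\pi$ implies $X=Y$.
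\end{definition}

Clearly, being a clash is invariant under $\approx$ and under $A$-based
permutations.

The algorithm $\frN$ of~\cite{BKLV15} transforms states
$P;\,S;\,\Gamma;\,r$. Here $P$ holds the pending entries, $S$ the
solved ones, and $\np{\Gamma}{r}$ is the answer built so far. (The
original keeps a substitution, of which $r$ is the value at the initial
variable.) The initial state is
$\{X_0:(t,s)\};\,\emptyset;\,\emptyset;\,X_0$, and the labels
introduced by the rules are new.

\rulehead{Dec}{Decomposition}
\begin{multline*}
\{X:\hd(p_1,\ldots,p_m)\}\uplus P;\ S;\ \Gamma;\ r \ \Lra\\
\{Y_1:p_1,\ldots,Y_m:p_m\}\cup P;\ S;\ \Gamma;\ r\{X\mapsto\hd(Y_1,\ldots,Y_m)\}.
\end{multline*}

\rulehead{Abs}{Abstraction}
\begin{multline*}
\{X:(a.t_1,\,b.t_2)\}\uplus P;\ S;\ \Gamma;\ r \ \Lra\\
\{Y:(\swap{c}{a}\act t_1,\,\swap{c}{b}\act t_2)\}\cup P;\ S;\ \Gamma;\ r\{X\mapsto c.Y\},
\end{multline*}
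if $c\in A$ has the sort of $a$ and $c\fr(a.t_1,\,b.t_2)$.

\rulehead{Sol}{Solving}
\[
\{X:p\}\uplus P;\ S;\ \Gamma;\ r \ \Lra\
P;\ S\cup\{X:p\};\ \Gamma\cup\{a\fr X\mid a\in A,\ a\fr p\};\ r,
\]
if neither \textsf{Dec} nor \textsf{Abs} applies to $X:p$.

\rulehead{Mer}{Merging}
\[
P;\ \{X:p,\ Y:q\}\uplus S;\ \Gamma;\ r \ \Lra\
P;\ \{X:p\}\cup S;\ \Gamma';\ r\{Y\mapsto\pi\cdot X\},
\]
if $\pi$ is $A$-based and $\pi\act p\approx q$. The context $\Gamma'$
arises from $\Gamma$ by replacing each $a\fr Y$ with
$\pi^{-1}(a)\fr X$.

\medskip
A pair is $\alpha$-equivalent to some $c.p$ exactly when it consists of
abstractions over the sort of $c$ and $c$ is fresh for it. So
\textsf{Sol} applies precisely to clashes.

In~\cite{BKLV15}, \textsf{Mer} is restricted to $\atoms(p,q)$-based
permutations. Lemma~\ref{lem:key} shows that this does not change when
the rule applies. Maximal derivations of the original system are
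therefore maximal derivations of ours, and all our results cover them.

\begin{example}
\label{ex:run}
Let $A=\{a,b,c\}$, $\nabla=\emptyset$, $t=f(a.g(a,b),\,b)$, and
$s=f(b.g(b,a),\,c)$. Rule \textsf{Abs} must choose $c$ for the binder.
Decomposition leads to the term $f(c.g(c,X),\,Y)$ and the clashes
$X:(b,a)$ and $Y:(b,c)$, which \textsf{Mer} identifies using
$\swap{a}{c}$. The result is
$\np{\{c\fr X\}}{f(c.g(c,X),\,\swap{a}{c}\cdot X)}$.
\end{example}

\section{Properties of the Algorithm}
\label{sect:props}

The first lemma is all that we need to know about derivations.

\begin{lemma}
\label{lem:final}
Every derivation is finite. A maximal one ends in a state
$\emptyset;\,S;\,\Gamma_S;\,r$, where $S$ is reduced and $r$ is an
$S$-term with $r\sigma_S\approx(t,s)$.
\end{lemma}

\begin{proof}
Let $N$ count the nodes of the left components of the pairs in $P$, a
suspension being one node. Every rule decreases $2N+|S|$.

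Put $T=P\cup S$. We claim that in every reachable state $r$ is a
$T$-term with $r\sigma_T\approx(t,s)$, the pairs of $S$ are clashes,
and $\Gamma=\Gamma_S$. This holds initially and is clearly kept by
\textsf{Sol}. Each other rule replaces a label $W$ in $r$ by a
$T'$-term $v$ with $v\sigma_{T'}\approx p_W$, where $T'$ is the new
value of $T$. For \textsf{Dec} this is an identity, for \textsf{Abs} it
is the abstraction clause, and for \textsf{Mer} it is the side
condition. Hence $r\sigma_T$ is unchanged up to $\approx$. In
\textsf{Mer}, $a\fr q$ implies $\pi^{-1}(a)\fr p$, so the rule merely
deletes the constraints on $Y$. This proves the claim.

In a final state, $P$ is empty because one of the first three rules
applies to any entry, and $S$ is reduced because \textsf{Mer} does not
apply.
\end{proof}

Fix any such $S$ and $r$, and write $\sigma=\sigma_S$ and
$\Gamma=\Gamma_S$.

\begin{theorem}[Soundness]
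\label{thm:sound}
$\np{\Gamma}{r}$ is an $A$-based generalization.
\end{theorem}

\begin{proof}
Condition~\eqref{eq:gen} holds for $\sigma$, by Lemma~\ref{lem:final}
and the definition of $\Gamma_S$.
\end{proof}

For completeness we make two observations. First, for every $S$-term
$v$ and every $a\in A$,
\begin{equation}
\label{eq:fresh}
\Gamma\vdash a\fr v \quad\text{iff}\quad a\fr v\sigma .
\end{equation}
Indeed, both sides unfold in the same way at atoms, applications, and
abstractions, and at $\pi\cdot X$ both say $\pi^{-1}(a)\fr p_X$.
Second, by the definition of a clash, for every pair of substitutions
$\varphi$,
\begin{equation}
\label{eq:clash}
\text{if $u$ is $A$-based and not a suspension, then $u\varphi$ is not a clash.}
\end{equation}

\begin{lemma}[Lifting]
\label{lem:lift}
Let $\varphi$ be a pair of substitutions and $\vartheta$ a
substitution. Call an $A$-based term $u$ \emph{good} if, for every
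$S$-term $v$,
\[ u\varphi\approx v\sigma \quad\text{implies}\quad \Gamma\vdash u\vartheta\approx v . \]
If all variables of $u$ are good, then $u$ is good.
\end{lemma}

\begin{proof}
We use induction on $u$. Suppose $u\varphi\approx v\sigma$. If
$u=\pi\cdot Z$, then $Z\varphi\approx(\pi^{-1}\act v)\sigma$. As $Z$ is
good, $\Gamma\vdash Z\vartheta\approx\pi^{-1}\act v$, and we apply
$\pi$ to both sides.

Otherwise $v\sigma$ is not a clash, by~\eqref{eq:clash}. So $v$ is not
a suspension $\pi\cdot X$, since $\pi\act p_X$ is a clash. Hence $v$
has the same outermost form as $u$.
\begin{itemize}
\item If $u=\hd(u_1,\ldots,u_m)$, then $v=\hd(v_1,\ldots,v_m)$ with
  $u_j\varphi\approx v_j\sigma$ for all $j$, and the induction
  hypothesis applies.
\item If $u=a.u'$, then $v=b.v'$ with $a\fr v\sigma$ and
  $u'\varphi\approx(\swap{a}{b}\act v')\sigma$. Since $a,b\in A$, we get
  $\Gamma\vdash a\fr v$ from~\eqref{eq:fresh} and
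  $\Gamma\vdash u'\vartheta\approx\swap{a}{b}\act v'$ by induction.
\end{itemize}
In both cases $\Gamma\vdash u\vartheta\approx v$.
\end{proof}

\begin{lemma}[Cancellation]
\label{lem:cancel}
If $u,v$ are $S$-terms with $u\sigma\approx v\sigma$, then
$\Gamma\vdash u\approx v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, with $\varphi=\sigma$ and $\vartheta$ the
identity, we may assume that $u$ is a label $X$. Then
$v\sigma\approx p_X$ is a clash, so $v$ is a suspension $\pi\cdot Y$
by~\eqref{eq:clash}. From $\pi\act p_Y\approx p_X$ we get $Y=X$,
because $S$ is reduced. By~\eqref{eq:strong}, every atom $a$ moved by
$\pi$ is fresh for $p_X$. Such an $a$ lies in $A$, so
$(a\fr X)\in\Gamma$. Hence $\Gamma\vdash X\approx\pi\cdot X$.
\end{proof}

\begin{theorem}[Completeness]
\label{thm:complete}
Every $A$-based generalization $\np{\Delta}{u}$ satisfies
$\np{\Delta}{u}\preceq\np{\Gamma}{r}$.
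\end{theorem}

\begin{proof}
Take $\varphi$ as in~\eqref{eq:gen}; it need not be $A$-based. For each
variable $Z$ of $\np{\Delta}{u}$, let $Z\vartheta$ be an $S$-term with
$(Z\vartheta)\sigma\approx Z\varphi$ if there is one. Otherwise let
$Z\vartheta$ be a ground term of the sort of $Z$, with its atoms
renamed to lie outside $A$.

Every such $Z$ is good. Indeed, if $Z\varphi\approx v\sigma$ for an
$S$-term $v$, then the first alternative applies, and
Lemma~\ref{lem:cancel} gives $\Gamma\vdash Z\vartheta\approx v$. By
Lemma~\ref{lem:lift}, $u$ is good. Since
$u\varphi\approx(t,s)\approx r\sigma$, we obtain
$\Gamma\vdash u\vartheta\approx r$.

Finally, let $(a\fr Z)\in\Delta$, so that $a\in A$ and $a\fr Z\varphi$.
Then $\Gamma\vdash a\fr Z\vartheta$ holds by~\eqref{eq:fresh} in the
first alternative, and trivially in the second.
\end{proof}

Uniqueness is now formal. As usual for nominal terms, a renaming may
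attach a permutation to each variable.

\begin{theorem}[Uniqueness]
\label{thm:unique}
$\np{\Gamma}{r}$ is an $A$-based lgg, and every $A$-based lgg
$\np{\Delta}{u}$ satisfies $\np{\Delta}{u}\simeq\np{\Gamma}{r}$.
Moreover, $\Gamma\vdash u\vartheta\approx r$ for a substitution with
$Z\vartheta=\pi_Z\cdot X_Z$ on $\vars(u)$, where $Z\mapsto X_Z$ is a
bijection from $\vars(u)$ to $\vars(r)$, and $(a\fr Z)\in\Delta$ iff
$\Gamma\vdash a\fr Z\vartheta$ for $Z\in\vars(u)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:complete}, no $A$-based generalization lies
strictly above $\np{\Gamma}{r}$. An $A$-based lgg lies below it, and
not strictly. This proves the first sentence.

Let $\vartheta$ and $\vartheta'$ witness the two directions of
$\simeq$. Then
$\Delta\vdash u\vartheta\vartheta'\approx r\vartheta'\approx u$.
Unfolding $\approx$ along $u$ gives
$\Delta\vdash Z\vartheta\vartheta'\approx Z$ for all $Z\in\vars(u)$. So
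$Z\vartheta$ is a suspension whose variable $X_Z$ determines $Z$. The
$X_Z$ are exactly the variables of $r$, as
$\Gamma\vdash u\vartheta\approx r$. Lastly, $(a\fr Z)\in\Delta$ implies
$\Gamma\vdash a\fr Z\vartheta$, which implies
$\Delta\vdash a\fr Z\vartheta\vartheta'$ and thus $(a\fr Z)\in\Delta$.
\end{proof}

The final state was arbitrary, so the results of any two maximal
derivations are related in this way. This proves parts 1 and 2 of
Theorem~\ref{thm:main}.

\begin{remark}
\label{rem:empty}
Ground terms were used only in the second alternative for $Z\vartheta$.
If some sort has none, return $\np{\Gamma\cup\nabla}{r}$ instead of
$\np{\Gamma}{r}$. This is still a generalization, since $\sigma$ leaves
the variables of $\nabla$ alone. In the second alternative take
$Z\vartheta=Z\varphi_1$, for which $\nabla\vdash a\fr Z\vartheta$
whenever $(a\fr Z)\in\Delta$. Judgements survive enlarging the context,
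so with this output Theorem~\ref{thm:main} holds for all signatures.

Some such adjustment is necessary, also in~\cite{BKLV15}. Let $t=s$ be
a constant $k$, and let $\nabla=\{a\fr Y\}$, where $Y$ has a data sort
that no function symbol returns. Then $\frN$ outputs
$\np{\emptyset}{k}\prec\np{\nabla}{k}$.
\end{remark}

\section{Deciding Equivariance}
\label{sect:equiv}

It remains to find the permutations for \textsf{Mer}. Take codes with
respect to $\nabla$ and $B=A$, and let $\code{p}$ be the pair of the
codes of the components of $p$. The \emph{key} of $p$ is obtained by
reading $\code{p}$ from left to right and renaming, in each sort, the
$j$th distinct atom encountered to the $j$th atom of $A$ of that sort.
In Example~\ref{ex:run}, with $a<b<c$, both clashes have the key
$(a,b)$.

\begin{lemma}
\label{lem:key}
For $A$-based pairs $p$ and $q$, the following are equivalent:
\begin{enumerate}
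\item[(a)] $\pi\act p\approx q$ for some $A$-based $\pi$;
\item[(b)] $p$ and $q$ have the same key;
\item[(c)] $\pi\act p\approx q$ for some $\atoms(p,q)$-based $\pi$.
\end{enumerate}
From the codes, a permutation as in (c) can be found in time linear in
$|A|$ and the size of $\code{q}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:code}, $\pi\act p\approx q$ means
$\pi\code{p}=\code{q}$. Renaming atoms does not change a key, so (a)
implies (b). Trivially (c) implies (a).

Assume (b). Superimposing the codes gives a sort-preserving injection
$\mu$, defined on the atoms of $\code{p}$, with $\mu\code{p}=\code{q}$.
Let $D$ be the set of atoms that $\mu$ moves, and extend $\mu|_D$ to a
sort-preserving permutation $\pi$ of $D\cup\mu(D)$. This takes linear
time. By injectivity, the atoms fixed by $\mu$ lie outside
$D\cup\mu(D)$, so $\pi\code{p}=\code{q}$.

An atom $c\in A\setminus\atoms(p,q)$ is neither bound nor moved by any
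suspension in $p$ or $q$. In either code it therefore occurs just under
the variables $X$ with $(c\fr X)\notin\nabla$, in an argument place
that depends only on $c$ and $X$. The codes have the same variables at
the same positions, so $c$ occupies the same positions in both. Hence
$c\notin D\cup\mu(D)$, and $\pi$ can be written with atoms of
$\atoms(p,q)$ only.
\end{proof}

\section{Complexity Analysis}
\label{sect:complexity}

We work on a unit-cost random access machine, with the symbols of the
input numbered consecutively. Permutations are arrays indexed by $A$,
so they can be composed, inverted, and written as products of swappings
in time $O(n)$. We use radix sort: words of total length $L$ over an
alphabet of size $k$ can be sorted in time
$O(L+k)$~\cite[Sect.~3.2]{AHU74}.

\begin{theorem}
\label{thm:complexity}
The result of a maximal derivation of $\frN$ can be computed in time
and space $O(n^2)$.
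\end{theorem}

\begin{proof}
In one bottom-up pass, compute for every subterm of $t$ and $s$ the
atoms of $A$ that are fresh for it. This costs $O(n)$ per node.

Next apply \textsf{Dec}, \textsf{Abs}, and \textsf{Sol} exhaustively,
building $r$ from the top down. Each pair that arises has the form
$(\pi\act t',\rho\act s')$, where $t',s'$ are the subterms of $t,s$ at
one position, and no position arises twice. Keep $\pi$ and $\rho$
unapplied. Since $c$ is fresh for $\pi\act t'$ iff $\pi^{-1}(c)$ is
fresh for $t'$, each of the at most $n$ pairs is created and processed
in time $O(n)$.

The stored pairs come from disjoint subterms, and a node of a term
contributes at most $|A|+1$ nodes to its code. So the codes of the
stored pairs have total size $O(n^2)$. Each is written in one
traversal, with an array holding the current numbers of the bound
atoms, and its key in a second traversal. In prefix notation the keys
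are words over an alphabet of size $O(n)$, and we sort them in time
$O(n^2)$.

In each group of equal keys, keep one entry and merge the others into
it, using Lemma~\ref{lem:key}. A merged label occurs once in $r$, so
merging a pair costs $O(n)$ plus the size of its code. By the same
lemma, \textsf{Mer} is then no longer applicable. Finally, $\Gamma_S$
has at most $n|A|$ constraints. The total time, and hence the space, is
$O(n^2)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The bound is
optimal if the output context is written out in full. Take $|A|=m$,
$\nabla=\emptyset$, $t=f(k_1,\ldots,k_m)$, and $s=f(l_1,\ldots,l_m)$
with $2m$ distinct constants, so that $n=\Theta(m)$. The result has $m$
variables with $m$ constraints each, and by Theorem~\ref{thm:unique} so
does every $A$-based lgg.

\section{Conclusion}

A generalization is least general as soon as it comes from a reduced
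store, however that store was found. Reducedness makes the two matching
substitutions jointly cancellable, and cancellation lets every other
generalization be lifted to the computed one. The nominal features
enter at only three points: the invariance of clashes under
permutations of $A$, the reflection of freshness~\eqref{eq:fresh}, and
strong support~\eqref{eq:strong}. The proof uses the finiteness of $A$
only to make $\Gamma_S$ a finite context and to bound the running time.
Strong support fails modulo commutativity, where
$\swap{a}{b}\act f(a,b)$ equals $f(a,b)$, so the argument does not
carry over as it stands to the equational setting of~\cite{NSBK25}.

\begin{thebibliography}{19}

\bibitem{AHU74}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}.
Addison-Wesley, 1974.

\bibitem{ALLKM26}
M.~Ayala-Rinc\'on, T.~A. de~Lima, M.~J. Dias~Lima, T.~Kutsia, and M.~Mercandeli-Rodrigues.
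Anti-unification completeness analysis in PVS.
arXiv:2607.12655, 2026.

\bibitem{Baumgartner15}
A.~Baumgartner.
\emph{Anti-Unification Algorithms: Design, Analysis, and Implementation}.
PhD thesis, Johannes Kepler University Linz, 2015.

\bibitem{Baumgartner24}
A.~Baumgartner.
Towards a well-founded $\preceq$ relation for permissive nominal terms.
In \emph{UNIF 2024}, 2024.

\bibitem{BKLV15}
A.~Baumgartner, T.~Kutsia, J.~Levy, and M.~Villaret.
Nominal anti-unification.
In \emph{RTA 2015}, volume~36 of \emph{LIPIcs}, pages 57--73, 2015.
We refer to the version with proofs, arXiv:2504.21097, 2025.

\bibitem{BKLV17}
A.~Baumgartner, T.~Kutsia, J.~Levy, and M.~Villaret.
Higher-order pattern anti-unification in linear time.
\emph{J. Autom. Reasoning}, 58(2):293--310, 2017.

\bibitem{CK23}
D.~M. Cerna and T.~Kutsia.
Anti-unification and generalization: A survey.
In \emph{IJCAI 2023}. arXiv:2302.00277.

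\bibitem{deBruijn72}
N.~G. de~Bruijn.
Lambda calculus notation with nameless dummies, a tool for automatic
formula manipulation, with application to the Church--Rosser theorem.
\emph{Indag. Math.}, 34:381--392, 1972.

\bibitem{GP02}
M.~J. Gabbay and A.~M. Pitts.
A new approach to abstract syntax with variable binding.
\emph{Formal Aspects of Computing}, 13:341--363, 2002.

\bibitem{Huet76}
G.~Huet.
\emph{R\'esolution d'\'equations dans des langages d'ordre $1,2,\ldots,\omega$}.
Th\`ese d'\'Etat, Universit\'e Paris VII, 1976.

\bibitem{LMM88}
J.-L. Lassez, M.~J. Maher, and K.~Marriott.
Unification revisited.
In \emph{Foundations of Deductive Databases and Logic Programming},
pages 587--625. Morgan Kaufmann, 1988.

\bibitem{LV12}
J.~Levy and M.~Villaret.
Nominal unification from a higher-order perspective.
\emph{ACM Trans. Comput. Log.}, 13(2), 2012.

\bibitem{NSBK25}
D.~Nantes-Sobrinho, M.~Schmidt-Schau\ss, A.~Baumgartner, and T.~Kutsia.
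Generalization problems with atom-variables in languages with binders
and equational theories.
arXiv:2502.19306, 2025.

\bibitem{Plotkin70}
G.~D. Plotkin.
A note on inductive generalization.
\emph{Machine Intelligence}, 5:153--163, 1970.

\bibitem{Reynolds70}
J.~C. Reynolds.
Transformational systems and the algebraic structure of atomic formulas.
\emph{Machine Intelligence}, 5:135--151, 1970.

\bibitem{SP10}
M.~Sato and R.~Pollack.
External and internal syntax of the $\lambda$-calculus.
\emph{J. Symb. Comput.}, 45(5):598--616, 2010.

\bibitem{SN22}
M.~Schmidt-Schau\ss{} and D.~Nantes-Sobrinho.
Nominal anti-unification with atom-variables.
In \emph{FSCD 2022}, LIPIcs, pages 7:1--7:22, 2022.

\bibitem{Tzevelekos09}
N.~Tzevelekos.
Full abstraction for nominal general references.
\emph{Logical Methods in Computer Science}, 5(3), 2009.

\bibitem{UPG04}
C.~Urban, A.~M. Pitts, and M.~J. Gabbay.
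Nominal unification.
\emph{Theor. Comput. Sci.}, 323:473--497, 2004.

\end{thebibliography}

\end{document}
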